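\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumitem}
\usepackage[margin=2.8cm]{geometry}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\numberwithin{equation}{section}
\setlist[enumerate]{label={\rm(\roman*)}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\Capa}{Cap}
\DeclareMathOperator{\inte}{int}
\newcommand{\R}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cR}{\mathcal R}
\newcommand{\fe}{\mathfrak e}
\newcommand{\ep}{\varepsilon}
\newcommand{\bO}{\bar\Omega}
\renewcommand{\d}{\,\mathrm d}

\title[Dendritic equilibria of charged solids]{Dendritic equilibria of strongly charged hyperelastic solids}
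\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We describe the equilibrium shapes of a three-dimensional hyperelastic conductor carrying a large charge $Q$. The stored energy has growth $p>3$ and penalizes large areas more than large lengths. We prove that the minimal electroelastic energy is asymptotic to $mQ^{2p/(p+1)}$, and that rescaled minimizers collapse the body onto an infinitely branched tree. The limiting charge sits on the tips of this tree, which form a set of Hausdorff dimension strictly larger than one. No symmetry or ansatz is imposed.
\end{abstract}

\maketitle

\section{Introduction}

A charged conductor lowers its electrostatic energy by spreading out. In a liquid drop this is opposed by surface tension, and Rayleigh \cite{Ray} found the charge above which the sphere is unstable. In a solid it is opposed by elasticity. Davoli, Molchanova, and Stefanelli \cite{DMS} formulated the variational problem for solids and proved that minimizers exist. Their theorem gives no information on the shape of the minimizers. We show that, at large charge, the body turns into a fractal dendrite.

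Let $\Omega\subset\R^3$ be a smooth domain whose closure is diffeomorphic to a closed ball. We consider the {\it electroelastic energy}
\begin{equation}\label{energy}
\cF_Q(y):=\int_\Omega W(\nabla y)\d x+\frac{Q^2}{2\Capa(y(\bO))}
\end{equation}
on the set of {\it admissible deformations}
$$\cA:=\{y\in W^{1,p}(\Omega;\R^3):\ y\text{ is injective in }\Omega,\ \det\nabla y>0\text{ a.e.}\}.$$
Here the whole body conducts and is free, as in Rayleigh's problem. The coated and clamped conductor of \cite{DMS} is treated in Section \ref{sec:coated}.

We write $|F|$ for the operator norm, that is, the largest principal stretch. Set
$$V(F):=1+|\cof F|^q+\sum_{j}|F|^{a_j}|\cof F|^{b_j}(\det F)^{c_j},$$
where the sum is finite and $c_j\in\R$. The density $W$ is a Borel function on $\{\det F>0\}$ satisfying
\begin{align}
\text{(Exponents)}\quad&p>3,\quad p/2<q<2p,\quad a_j,b_j\ge0,\quad a_j+b_j/2<p,\label{hp:exp}\\
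\text{(Growth)}\quad&|F|^p+c_WV(F)-1/c_W\le W(F)\le(1+\eta)|F|^p+C_\eta V(F)\label{hp:growth}
\end{align}
for some $c_W>0$ and every $\eta>0$. Thus a volume-preserving uniaxial stretch by a large factor $\lambda$ costs about $\lambda^p$, whereas a stretch by $\lambda$ in two directions costs at least a multiple of $\lambda^{2q}\gg\lambda^p$.

With $\|\cdot\|$ the Frobenius norm and $r\ge1$, two polyconvex examples are
\begin{gather*}
\|F\|^p+\|\cof F\|^q+\frac{\|F\|^{3s}}{(\det F)^s}+(\det F)^r\qquad(p>3s>6),\\
I_1^2+I_2^2+I_1+I_2+(\det F)^r+(\det F)^{-r}\qquad(I_1=\|F\|^2,\ I_2=\|\cof F\|^2).
\end{gather*}
The first satisfies the assumptions of \cite{DMS}, and the argument given there yields minimizers. The second is a rubber model of Rivlin type, with $p=q=4$. Our result applies to almost minimizers, so existence will not be needed.

A {\it dendrite} is a locally connected metric continuum $T$ containing no simple closed curve. Each of its points is either a cut point or an end point, and we write $T=T_{\rm cut}\cup T_{\rm end}$.

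\begin{Theorem}[Dendritic equilibria]\label{thm:main}
Assume \eqref{hp:exp}--\eqref{hp:growth}. Then the limit
$$m:=\lim_{Q\to\infty}Q^{-2p/(p+1)}\inf_\cA\cF_Q$$
exists and belongs to $(0,\infty)$. Let $Q_k\to\infty$, and let $y_k\in\cA$ satisfy $\cF_{Q_k}(y_k)=(1+o(1))\inf_\cA\cF_{Q_k}$. Up to translations and subsequences, the maps $u_k:=Q_k^{-2/(p+1)}y_k$ converge uniformly to some $u\in W^{1,p}(\Omega;\R^3)$. For every such limit, with $K:=u(\bO)$, the following hold.
\begin{enumerate}
\item There are a dendrite $T$, a continuous surjection $\pi\colon\bO\to T$ with connected fibers, and a continuous $\gamma\colon T\to\R^3$ such that $u=\gamma\circ\pi$. The set $\gamma(T_{\rm cut})$ is covered by countably many rectifiable curves.
\item $\Capa(u_k(\bO))\to\Capa(K)>0$, and the equilibrium measures of $u_k(\bO)$ converge weakly to the equilibrium measure $\mu$ of $K$. Moreover, $\mu$ is concentrated on $\gamma(T_{\rm end})\setminus\gamma(T_{\rm cut})$.
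\item There is $\delta_p>0$, depending only on $p$, such that
$$\iint\frac{\d\mu(z)\d\mu(z')}{|z-z'|^{1+\delta_p}}<\infty,\qquad 1+\delta_p\le\dim_{\cH}\gamma(T_{\rm end})=\dim_\cH K\le\frac{2p}{p-1}.$$
\end{enumerate}
\end{Theorem}

The cofactor term forces the body to become one-dimensional. Rectifiable curves have zero capacity in $\R^3$, so the body must branch infinitely often in order to hold its charge. This argument only gives $\dim_\cH K\ge1$. The strict inequality and the existence of $m$ require competitors that are exact at leading order.

We obtain these from two constructions. The first is a {\it thinning} procedure, which re-embeds any deformed body of small surface area near a finite graph without increasing $|\nabla y|$. The second {\it grafts} self-similar bushes onto the result at prescribed places. Both preserve injectivity and apply directly to Sobolev deformations. Replacing the outer layer of a minimizer by such bushes leads to a decay estimate for the Coulomb energy at small scales.

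Let us relate this to earlier work. For liquid drops the analogue of \eqref{energy} has no minimizers \cite{GNR1,MN}. The large-charge limit of drops is studied in \cite{GNR2} under a convexity constraint, which rules out branching. Energy-driven branching is known for martensite \cite{KM} and for type-I superconductors \cite{CGOS}, and dimension estimates for a reduced model of the latter are given in \cite{DGR}. In those problems a surface energy competes with a bulk term. We are not aware of a previous result of this kind for charged solids.

Several ideas are borrowed. That maps of rank one factor through trees is due to Wenger and Young \cite{WY}, see also \cite{Zust}. Goldstein and Haj\l asz \cite{GH} approximate such maps by means of finite trees, without an injectivity constraint. Our bush is an injective version of Kaufman's rank-one map \cite{Kau1}, and the upper bound on $\dim_\cH K$ is his estimate from \cite{Kau2}. The topological step in the thinning is in the spirit of Fox's re-embedding theorem \cite{Fox}. The final iteration is Widman's hole filling \cite{Wid}.

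Section \ref{sec:prel} fixes notation. Section \ref{sec:comp} identifies limits of deformations with small cofactors. Sections \ref{sec:bush} and \ref{sec:thin} contain the constructions, and Theorem \ref{thm:main} is proved in Section \ref{sec:proof}. Section \ref{sec:coated} deals with coated conductors and lists what remains open.

\section{Notation and preliminaries}\label{sec:prel}

Positive constants $c$ and $C$ depend at most on $p$. Constants $C_*$ may depend on all objects fixed so far, but never on the parameters $\lambda$ and $n$ below. We set
$$\lambda:=Q^{2/(p+1)},\qquad m_\lambda:=\lambda^{-p}\inf_\cA\cF_Q.$$

\subsection{Capacity}
As in \cite{DMS}, capacity is normalized by the Dirichlet integral. For compact $K$,
$$\frac1{2\Capa(K)}=\min_\mu I(\mu),\qquad I(\mu):=\frac1{8\pi}\iint\frac{\d\mu(z)\d\mu(z')}{|z-z'|},$$
where $\mu$ ranges over probability measures on $K$. The functional $I$ is weakly lower semicontinuous. If $\Capa(K)>0$, the minimizer is unique and is called the equilibrium measure \cite{Lan}. A measure with $\iint|z-z'|^{-s}\d\mu\d\mu<\infty$ vanishes on sets of $\sigma$-finite $\cH^s$ measure \cite[Chapter 8]{Mat}.

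\subsection{The domain and its deformations}
Let $\mathbf n$ be a smooth compactly supported extension of the outer normal, and put $\chi_t:={\rm id}-t\mathbf n$. For small $t$ this is a diffeomorphism of $\bO$ onto $\bO_t:=\{x\in\bO:\dist(x,\partial\Omega)\ge t\}$.

Fix $r_0>0$ so small that, for $x\in\partial\Omega$ and $r\le r_0$, a $2$-bi-Lipschitz map preserving the distance from $x$ takes $\Omega\cap B(x,r)$ onto a half-ball. Morrey's inequality then reads
\begin{equation}\label{morrey}
\Big(\operatorname*{osc}_{\Omega\cap B(x,r)}v\Big)^p\le C_0\,r^{p-3}\int_{\Omega\cap B(x,r)}|\nabla v|^p,\qquad C_0=C_0(p).
\end{equation}

Let $\cA^+$ be the class of maps which, on some neighborhood of $\bO$, are injective, of class $W^{1,p}$, and have positive Jacobian a.e. An {\it embedding} will be an injective, locally bi-Lipschitz, orientation-preserving map. The area formula holds for $W^{1,p}$ maps when $p$ exceeds the dimension of the domain \cite{MM}. Hence preimages of null sets under $f\in\cA^+$ are null, and the chain rule holds when $f$ is composed with embeddings.

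A point is {\it regular} for $f$ if it is an $L^p$-Lebesgue point of $\nabla f$ at which $f$ is differentiable with positive Jacobian. Almost every point is regular. So, for a.e.\ small $t$, $\cH^2$-a.e.\ point of $\partial\Omega$ is regular for $f\circ\chi_t$.

\subsection{Piecewise linear topology}
We use three classical facts \cite{Moi,RS}.
\begin{enumerate}[label={\rm(T\arabic*)}]
\item A piecewise linear (PL) $2$-sphere in $S^3$ bounds a PL ball on each side.
\item Let $D,D'$ be PL $3$-balls. Every PL homeomorphism $\partial D\to\partial D'$ extends to a PL homeomorphism $D\to D'$. So does every orientation-preserving PL homeomorphism between finite disjoint unions of discs in $\partial D$ and $\partial D'$.
\item A continuous injection of an open subset of $\R^3$ into $\R^3$ is a locally uniform limit of PL injections.
\end{enumerate}
By (T3) and degree theory, for $f\in\cA^+$ every neighborhood of $f(\bO)$ contains a PL ball having $f(\bO)$ in its interior.

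\section{Limits of deformations with small cofactors}\label{sec:comp}

\begin{Definition}[Thin sequences]
A sequence $v_k\in\cA^+$ is {\it thin, with limit $v$}, if it is bounded in $W^{1,p}(\Omega;\R^3)$, converges to $v$ uniformly on $\bO$, and $\cH^2(v_k(\partial\Omega))\to0$.
\end{Definition}

\begin{Lemma}[Good grids]\label{lem:grid}
Let $v_k$ be thin, $M_k:=v_k(\bO)$, and $h>0$. For large $k$ there is a translate of the cubic grid of mesh $h$ whose edges miss $M_k$ and whose union of planes $\mathcal Z_k$ has the following property: the projections of $M_k\cap\mathcal Z_k$ on the coordinate axes have length tending to $0$. The translations can be chosen in any given subset of $[0,h]^3$ of positive measure.
\end{Lemma}

\begin{proof}
The sets $M_k$ and $\partial M_k=v_k(\partial\Omega)$ have the same projections on the coordinate planes, so these have area $o(1)$. Hence the translations for which an edge meets $M_k$ have measure $o(1)$. The projection of $M_k\cap\{z_3=t\}$ on the $z_1$-axis is a slice of the projection of $M_k$ on the $(z_1,z_3)$-plane, and similarly for the other indices. By Fubini's theorem, the lengths in question have mean $o(1)$ over all translations.
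\end{proof}

Fix a diffeomorphism of the closed unit ball onto $\bO$, and call the images of its radii {\it radii} of $\Omega$. Since $|x|^{-2}\in L^{p/(p-1)}_{\rm loc}$, a map in $W^{1,p}(\Omega;\R^3)$ sends almost every radius to a rectifiable curve.

\begin{Proposition}[Collapse onto a dendrite]\label{prop:tree}
Let $u_k\in\cA$ be bounded in $W^{1,p}$, with $u_k\to u$ uniformly and $\cof\nabla u_k\to0$ in $L^{3/2}$. Then:
\begin{enumerate}
\item $u(\bO)=u(\partial\Omega)$, and this set has dimension at most $2p/(p-1)$;
\item for each small $t\ge0$ there are $t_k>t$, $t_k\to t$, such that $u_k\circ\chi_{t_k}$ is thin;
\item $u$ has a factorization as in Theorem \ref{thm:main}{\rm(i)}.
\end{enumerate}
\end{Proposition}

\begin{proof}
(i) Since $\det F\le|\cof F|^{3/2}$, the open sets $u_k(\Omega)$ have volume $o(1)$. So they lie within distance $o(1)$ of their boundaries, which are contained in $u_k(\partial\Omega)$. This gives $u(\bO)=u(\partial\Omega)$. Cover $\partial\Omega$ by $O(r^{-2})$ balls of radius $r$ with bounded overlap. By \eqref{morrey}, the diameters $d_i$ of their images satisfy $\sum d_i^p=O(r^{p-3})$. H\"older's inequality gives $\sum d_i^{2p/(p-1)}=O(1)$.

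(ii) Let $\delta_k^2:=\int_\Omega|\cof\nabla u_k|$. Choose $t_k\in(t,t+\delta_k)$ such that $u_k$ is of class $W^{1,p}$ on $\partial\bO_{t_k}$ and $\int_{\partial\bO_{t_k}}|\cof\nabla u_k|\d\cH^2\le2\delta_k$. Then apply the area formula on this surface.

(iii) Let $T$ be the space of connected components of the fibers of $u$, with quotient map $\pi$ and induced map $\gamma$. It is a locally connected metric continuum, and $\pi$-preimages of connected sets are connected \cite[Chapters VIII and XIII]{Nad}. By \cite[Theorem 10.2]{Nad}, it is a dendrite if any two of its points are separated by a third.

Let $\pi(x)\ne\pi(x')$. There is $h>0$ such that every path from $x$ to $x'$ has $u$-image of diameter larger than $2h$. Otherwise a Hausdorff limit of paths would join $x$ to $x'$ inside a fiber. Take $v_k\to u$ from (ii) with $t=0$. Take grids from Lemma \ref{lem:grid} whose planes have distance at least $h/8$ from $u(x)$ and $u(x')$.

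For large $k$, the closed set $\bO\cap v_k^{-1}(\mathcal Z_k)$ separates $x$ from $x'$. Since $\bO$ is simply connected, so does one of its components $E_k$, by the Phragm\'en--Brouwer property \cite[Chapter II]{Wil}. By Lemma \ref{lem:grid}, the connected sets $v_k(E_k)$ have diameter $o(1)$. A Hausdorff limit $E$ of the $E_k$ is therefore a continuum on which $u$ is constant, with value different from $u(x)$ and $u(x')$. It meets every path from $x$ to $x'$. So the point $\pi(E)$ separates $\pi(x)$ from $\pi(x')$.

Finally, let $\cR$ be a dense countable union of radii with rectifiable images. The set $\pi(\cR)$ is connected and dense in $T$, so it contains every cut point. Hence $\gamma(T_{\rm cut})\subset u(\cR)$.
\end{proof}

\section{Graphs and bushes}\label{sec:bush}

\subsection{Stretching a graph}
A {\it graph} $G\subset\R^3$ is a bounded, at most countable simplicial complex of points and straight segments, called {\it cells}. The size $|e|$ of an edge is its length. The size $|a|$ of a vertex is the length of the shortest edge at $a$, or $1$ if there is none. We call $G$ {\it uniform} if, for some $c_G>0$, disjoint cells $e,e'$ have distance at least $c_G(|e|+|e'|)$, and adjacent edges have angle and length ratio at least $c_G$. Finite graphs are uniform.

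Given a small $\kappa>0$, put $r_a:=\kappa|a|$ for vertices and $r_e:=\kappa^2|e|$ for edges. Let $U_a$ and $U_e$ be the open neighborhoods of the cells with these radii, and let $U$ be their union. We take $\kappa$ so small that:
\begin{itemize}
\item disjoint cells have neighborhoods with disjoint closures;
\item $r_e<r_a/8$ whenever $a\in e$;
\item for edges $e\ne e'$ at $a$, the $r_e$- and $r_{e'}$-neighborhoods of the rays from $a$ along them meet only in $B(a,r_a/8)$.
\end{itemize}
These properties persist if $G$ is enlarged by a dilation and the radii are kept.

Fix a smooth nondecreasing $\psi$ with $\psi=0$ on $(-\infty,2\kappa]$, $\psi=1$ on $[1-2\kappa,\infty)$, and $\psi'\le1+5\kappa$, which is affine with slope at least $1$ on $[\frac13,\frac23]$. For an edge $e$ starting at $a$ with unit direction $\tau$, write $z\in U_e$ as $z=a+s\tau+z'$ with $z'\perp\tau$, and put $\psi_e(s):=|e|\psi(s/|e|)$. Define $R\colon U\to G$ by $R:=a$ on $U_a$ and $R(z):=a+\psi_e(s)\tau$ on $U_e$. Then $|\nabla R|\le1+5\kappa$.

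\begin{Lemma}[Stretching]\label{lem:stretch}
If $G$ is uniform, then for $\lambda\ge1$ there is a smooth embedding $\Phi_\lambda\colon U\to\R^3$ with
$$\det\nabla\Phi_\lambda=1,\qquad|\nabla\Phi_\lambda-\lambda\nabla R|+|\cof\nabla\Phi_\lambda|\le C_*\lambda^{1/2}.$$
\end{Lemma}

\begin{proof}
Put $\Phi_\lambda(z):=z+\lambda a$ on $U_a$. On $U_e$ put
$$\Phi_\lambda(z):=(1+\lambda)a+g(s)\tau+g'(s)^{-1/2}z',\qquad g(s):=s+\lambda\psi_e(s).$$
The definitions agree on overlaps. In the coordinates $(s,z')$,
$$\nabla\Phi_\lambda=\begin{pmatrix}g'&0\\-\frac{g''z'}{2(g')^{3/2}}&(g')^{-1/2}{\rm Id}\end{pmatrix},\qquad
(\nabla\Phi_\lambda)^{-1}=\begin{pmatrix}1/g'&0\\\frac{g''z'}{2(g')^{2}}&(g')^{1/2}{\rm Id}\end{pmatrix}.$$
Since $\psi'\ge0$, we have $|\psi''|^2\le2\|\psi'''\|_\infty\psi'$. Hence $|g''z'|\le C_*(\lambda g')^{1/2}$. The estimates follow, because $1\le g'\le1+2\lambda$.

The neighborhood of each cell is mapped injectively into the neighborhood, with the same radius, of the corresponding cell of $(1+\lambda)G$. A double value must thus lie in some ball $B((1+\lambda)a,r_a)$. On the preimage of this ball $\Phi_\lambda$ is the translation by $\lambda a$. So $\Phi_\lambda$ is injective.
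\end{proof}

\subsection{A self-similar bush}
Let $N:=10^4$ and $\rho:=10^{-3}$, so that $N\rho=10$ and $N\rho^2<1$. Choose $\xi_1,\dots,\xi_N\in[-\frac14,\frac14]^2$ on a square lattice of spacing $1/200$, and define
$$S_i(z):=(\xi_i,1)+\rho z,\qquad S_i^0(z):=(\xi_i,0)+\rho z.$$
For a word $w$ of length $|w|$, let $S_w$ and $S^0_w$ be the corresponding compositions. Let $\cB$ be the graph with edges $S_w([0,(\xi_i,1)])$. The sets $S_i\bar\cB$ are disjoint and lie in $\{z_3\ge1\}$, so $\cB$ is uniform by self-similarity. Its closure is covered by $CN^n$ balls of radius $\rho^n$.

Let $a$ be a vertex of a finite graph $G$, and let $b>0$. The difference set $G-b\bar\cB$ has volume at most $C_*(N\rho^2)^n$ for all $n$, so it is null. Thus, for a.e.\ $a'\in B(a+be_3,b/2)$, the set
$$[a,a']\cup(a'+b\bar\cB)\subset B(a,4b)$$
meets $G$ only at $a$. We call it a {\it bush of size $b$ at $a$}. Adding finitely many bushes contained in disjoint closed balls to $G$ gives a uniform graph. From now on $U$, $R$, and $\Phi_\lambda$ refer to such a graph.

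Label the edges of a bush by words: $e_\emptyset:=[a,a']$ and $e_{wi}:=a'+bS_w([0,(\xi_i,1)])$. Remove from $e_w$ a piece of length $r_{\tilde a}/4$ at each endpoint $\tilde a$. Let $P_w\subset U_{e_w}$ be a closed prism with the remaining segment as axis and with square section of side $r_{e_w}$. The orientation of the square is to depend only on the last letter of $w$. Let $P'_w$ be the coaxial prism of half the width.

At the upper endpoint of $e_w$, exactly $N+1$ prisms end. For small $\kappa$, their end squares are faces of the convex hull $K_w$ of these squares. Put $X:=\bigcup_w(P_w\cup K_w)\subset U$. For small $\kappa$ we have $\bar X\cap G=\emptyset$.

Finally, let $H:=[-1,1]^2\times[-1,0]$, and let $\Delta$ be the union of its five faces other than the top one.

\begin{Lemma}[Parametrization and capacity of a bush]\label{lem:bush}\
\begin{enumerate}
\item There is an embedding $\Xi$ of $H$, minus a Cantor set in the top face, onto $X$. It maps $\Delta$ piecewise linearly onto the lower square of $P_\emptyset$, and
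$$|\nabla\Xi|+|(\nabla\Xi)^{-1}|\le C_*,\qquad|\nabla(R\circ\Xi)|\le Cb.$$
For $|w|\ge1$ we have $\Xi^{-1}(P'_w)\subset[-\frac12,\frac12]^2\times[-1,-c_0\rho^{|w|}]$, where $c_0\in(0,1)$ is an absolute constant.
\item Let $n=n(\lambda):=\lceil\log\log\lambda\rceil$. For large $\lambda$, the set $\lambda^{-1}\Phi_\lambda(\bigcup_{|w|=n}P'_w)$ lies in $B(a,5b)$ and carries a probability measure $\nu_\lambda$ with $I(\nu_\lambda)\le C/b$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(i) The shell $A:=\overline{H\setminus\frac12H}$ and the core $A':=\overline{\frac12H\setminus\bigcup_iS_i^0H}$ are PL balls. Their images under all $S_w^0$ tile $H$ minus a Cantor set. Fix once and for all an orientation-preserving PL homeomorphism $A\to[-1,1]^2\times[0,1]$ taking $\Delta$ and $\frac12\Delta$ onto the lower and upper bases. Composing with affine maps gives $\Xi\colon S^0_wA\to P_w$. By (T2), these maps extend to $\Xi\colon S_w^0A'\to K_w$.

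After rescaling by $\rho^{-|w|}$, only finitely many extension problems occur. This gives the bound by $C_*$. The map $R$ is constant on $K_w$, and on $P_w$ it depends only on the axial coordinate. Since $|e_w|\le Cb\rho^{|w|}$, we get $|\nabla(R\circ\Xi)|\le Cb$. The last claim holds because the preimage of $[-\frac12,\frac12]^2\times[0,1]$ in $A$ is a compact subset of $\{z_3<0\}$.

(ii) The map $\lambda^{-1}\Phi_\lambda$ takes the middle third of $P'_w$ onto a box of length at least $cb\rho^n$ and aspect ratio at most $C_*\lambda^{3/2}$. This box lies within $C_*\rho^n/\lambda$ of the middle half of $(1+1/\lambda)e_w$. Spread the mass $N^{-n}$ uniformly on each box. If the longest common prefix of two words has length $j<n$, their boxes have distance at least $cb\rho^j$. Therefore
$$I(\nu_\lambda)\le\frac Cb\sum_{j<n}(N\rho)^{-j}+C_*(N\rho)^{-n}\log\lambda,$$
and $10^{-n}\log\lambda\to0$.
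\end{proof}

\subsection{Grafting}
Let $D_a\subset U_a$ be the closed axis-parallel cube with center $a$ and side $r_a$. For small $\kappa$, the prism $P_\emptyset$ starts inside $D_a$ and leaves it through the interior of the top face. The rest of $X$ misses $D_a$.

\begin{Lemma}[Grafting]\label{lem:graft}
Let $f\in\cA^+$ be regular at $\cH^2$-a.e.\ point of $\partial\Omega$. Suppose that $M:=f(\bO)$ meets $\inte D_a$ and misses $\bar X$. Then there is $x_0\in\partial\Omega$, with $f(x_0)\in\inte D_a$, such that the following holds. For every small $\sigma>0$ there are closed parallelepipeds $Y^-\subset Y\subset\inte D_a$ and embeddings $\Lambda_n$, $n\ge1$, of a neighborhood of $M$ satisfying:
\begin{enumerate}
\item $\Lambda_n={\rm id}$ outside $D_a$, $\Lambda_n(M\cap D_a\setminus Y)\subset D_a$, and $\Lambda_n(M\cap Y)\subset X$;
\item $|\nabla\Lambda_n|\le C_*$ and $\det\nabla\Lambda_n\ge\rho^n/C_*$;
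\item $Y^-\subset f(\Omega)$, and $\Lambda_n(Y^-)\supset P'_w$ whenever $|w|=n$;
\item $\bO\cap f^{-1}(Y)\subset B(x_0,2\sigma)$, and $\int_{\Omega\cap f^{-1}(Y)}|\nabla(R\circ\Lambda_n\circ f)|^p\le Cb^p\sigma^{3-p}$.
\end{enumerate}
\end{Lemma}

\begin{proof}
{\sc Step 1}: an accessible regular point. Let $\mathcal O$ be the component of $\inte D_a\setminus M$ containing $P_\emptyset\cap\inte D_a$. Some point $f(x_1)\in\inte D_a$, with $x_1\in\partial\Omega$, lies on $\partial\mathcal O$. For small $\delta$, the set $f(B(x_1,\delta)\setminus\bO)$ is connected, lies in $\inte D_a\setminus M$, and meets $\mathcal O$ by invariance of domain. So it lies in $\mathcal O$.

Choose a regular point $x_0\in\partial\Omega\cap B(x_1,\delta)$. By differentiability and injectivity, $f(x_0)+t\nabla f(x_0)\mathbf n(x_0)\in\mathcal O$ for small $t>0$. Continue this segment to a simple polygonal arc in $\mathcal O$ that meets $P_\emptyset$ only at its last point, in the interior of a face.

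Let $O$ be a rotation with $Oe_3=\mathbf n(x_0)$, and put
$$\alpha(\zeta):=f(x_0)+\sigma\nabla f(x_0)O(\zeta+e_3/4),\quad Y:=\alpha(H),\quad Y^-:=\alpha(H\cap\{\zeta_3\le-\tfrac12\}).$$
As $\sigma\to0$, the maps $\xi\mapsto\alpha^{-1}(f(x_0+\sigma O\xi))$ converge to $\xi-e_3/4$, locally uniformly and in $W^{1,p}_{\rm loc}$. Hence, for small $\sigma$, the set $M$ misses the top face of $Y$, the inclusion in (iv) holds, and $Y^-\subset f(\Omega)$ by degree theory. Moreover,
\begin{equation}\label{blowup}
\int_{B(x_0,2\sigma)}|\nabla(\alpha^{-1}\circ f)|^p\le C\sigma^{3-p}.
\end{equation}

{\sc Step 2}: the junction. For small $\sigma$, the arc leaves $Y$ through the top face and does not return. Let $Z$ be the union of $Y$, of $P_\emptyset\cap D_a$, and of a thin PL tube joining them along the arc and missing $M$. Then $Z$ is a PL ball meeting $\partial D_a$ in a disc. By (T1), $\overline{D_a\setminus Z}$ and $\overline{D_a\setminus P_\emptyset}$ are PL balls. By (T2), there is a PL homeomorphism $h$ from the first onto the second which is the identity on $\partial D_a\setminus P_\emptyset$ and equals $\Xi\circ\alpha^{-1}$ on $\alpha(\Delta)$.

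{\sc Step 3}: the maps $\Lambda_n$. Let $l_n$ be the increasing homeomorphism of $[-1,0]$ that is affine on each half and sends $-\frac12$ to $-c_0\rho^n$. Fix a Lipschitz function $0\le\phi\le1$ on $[-1,1]^2$ that vanishes on the boundary and equals $1$ on $[-\frac12,\frac12]^2$. Then
$$L_n(\zeta',\zeta_3):=\big(\zeta',(1-\phi(\zeta'))\zeta_3+\phi(\zeta')l_n(\zeta_3)\big)$$
is a homeomorphism of $H$ fixing $\partial H$, with $|\nabla L_n|\le C$ and $\det\nabla L_n\ge c_0\rho^n$.

Define $\Lambda_n$ as the identity outside $D_a$, as $h$ on $D_a\setminus Z$, and as $\Xi\circ L_n\circ\alpha^{-1}$ on $Y$. Restrict it to a neighborhood of $M$ that misses $\bar X$, the tube, and the top face of $Y$. There the three definitions match, and their images overlap only along the matching interfaces. Properties (i)--(iv) follow from Lemma \ref{lem:bush}(i) and \eqref{blowup}.
\end{proof}

\section{Thinning and the upper bound}\label{sec:thin}

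\subsection{Re-embedding near a finite graph}
Let $J=J_1\times J_2\times J_3$, where each $J_l$ is a finite union of open intervals of total length at most $\eta$. For $0\le\ep\le1$, let $\Theta^J_\ep$ act on the $l$-th coordinate by the function that fixes $0$ and has slope $\ep$ on $J_l$ and slope $1$ elsewhere. This map is $1$-Lipschitz, moves points by at most $2\eta$, and has gradient $\ep\,{\rm Id}$ on $J$. It is an embedding if $\ep>0$.

\begin{Definition}[Thinning]
An {\it $\eta$-thinning} of a compact set $M$ is a family of embeddings $\Psi_\ep$, $0<\ep<\frac12$, of a fixed neighborhood of $M$, with $|\nabla\Psi_\ep|\le1$. We require that $\Psi_\ep$ converge uniformly as $\ep\to0$ to a map $\Psi_0$ with values in a finite graph, and that $|\Psi_0(z)-z|\le\eta$ on $M$.
\end{Definition}

\begin{Lemma}[Thinning of curves]\label{lem:curve}
A continuum $\Gamma$ with $\cH^1(\Gamma)<\infty$ has an $\eta$-thinning for every $\eta>0$.
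\end{Lemma}

\begin{proof}
The set $\Gamma$ is rectifiable \cite[Chapter 3]{Fal}, and we may assume that it is not a point. Since $\cH^1(\Gamma\cap B(z,r))\ge r$ for $z\in\Gamma$ and small $r$, its approximate tangents are true tangents. Fix a small $\delta>0$. By Vitali's theorem there are finitely many disjoint closed balls, centered on $\Gamma$, that cover $\Gamma$ up to length $\delta$. We can arrange that their radii satisfy $\sum r_j\le\cH^1(\Gamma)$ and that, in suitable orthogonal coordinates $(s,z')$ centered in the $j$-th ball, the part of $\Gamma$ in that ball lies in $\{|z'|\le\delta r_j/2\}$. Put
\begin{gather*}
Z_j:=\{|s|\le(1-\delta)r_j,\ |z'|\le\delta r_j\},\qquad Z'_j:=\{|s|<(1-2\delta)r_j,\ |z'|<\delta r_j\},\\
E_j:=\{(1-2\delta)r_j\le|s|\le r_j,\ |z'|\le\delta r_j\}.
\end{gather*}
The projections of the compact set $(\Gamma\setminus\bigcup Z_j')\cup\bigcup E_j$ on the coordinate axes have length at most $\delta(1+6\cH^1(\Gamma))$. For small $\delta$, this set lies in a product $J$ as above whose factors have length at most $\eta/4$.

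Let $\mathcal O$ be $J\cup\bigcup Z_j'$ minus the closed lateral surfaces of the cylinders $Z_j$. This is an open neighborhood of $\Gamma$. On $\mathcal O\cap Z_j$ put $\Upsilon_\ep(s,z'):=(s,\theta(s)z')$, where $\theta=\ep$ for $|s|\le(1-2\delta)r_j$ and $\theta$ increases affinely to $1$ at $|s|=(1-\delta)r_j$. Elsewhere put $\Upsilon_\ep:={\rm id}$.

Then $\Upsilon_\ep$ is an embedding of $\mathcal O$, with $|\nabla\Upsilon_\ep|\le1$ on $\bigcup Z_j'$. It maps the rest of $\mathcal O$ into $J$, with $|\nabla\Upsilon_\ep|\le2$. So $\Psi_\ep:=\Theta_\ep^J\circ\Upsilon_\ep$ satisfies $|\nabla\Psi_\ep|\le1$. The image of $\Psi_0$ lies in the union of the finite set $\Theta_0^J(J)$ and the polygonal images of the axes of the $Z_j$. For small $\delta$, $\Psi_0$ moves every point of $\mathcal O$ by at most $\eta$.
\end{proof}

The limit of a thin sequence may have infinite length, and its small branches may be linked with or nested in one another. The next result retracts them.

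\begin{Proposition}[Thinning of bodies]\label{prop:thin}
If $v_k$ is thin and $\eta>0$, then $M_k:=v_k(\bO)$ has an $\eta$-thinning for all large $k$.
\end{Proposition}

\begin{proof}
It suffices to find a $C\eta$-thinning. Let $v$ be the limit of $v_k$. By equicontinuity, there is a finite union $\cR$ of radii with rectifiable $v$-images such that every $x\in\bO$ is joined to $\cR$ by a path on which each $v_k$ oscillates by at most $\eta$. Let $\tilde\Psi_\ep\colon\mathcal O\to\R^3$ be the thinning of $\Gamma:=v(\cR)$ constructed in Lemma \ref{lem:curve}. Fix $h$ such that $\mathcal O$ contains the $5h$-neighborhood of $\Gamma$.

{\sc Step 1}: cutting. Take grids of mesh $h$ from Lemma \ref{lem:grid}. Then $M_k\cap\mathcal Z_k$ lies in a product $J$ whose factors have length $o(1)$ as $k\to\infty$. Choose a PL ball $M^+$ containing $M_k$ in its interior, so close to $M_k$ that it misses the grid edges and $M^+\cap\mathcal Z_k\subset J$. After a small translation, its vertices avoid $\mathcal Z_k$.

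Let $\mathcal N$ be the union of the closed grid cubes within distance $h$ of $\Gamma$. For large $k$, one component $M^0$ of $M^+\cap\mathcal N$ contains $v_k(\cR)$. The components of $M^+\cap\partial\mathcal N$ are planar surfaces, properly embedded in $M^+$, each in the interior of a grid face. Each of them separates $M^+$, because $M^+$ is simply connected. Hence the closure $B_i$ of a component of $M^+\setminus M^0$ meets $M^0$ in exactly one such surface $\Sigma_i$.

{\sc Step 2}: re-embedding the $B_i$. Fill the holes of $\Sigma_i$ in its face, and enlarge the result slightly to a polygonal disc $\Delta_i\subset J$. We can arrange that any two of these discs are disjoint or nested, and that $\Delta_j\cap\Sigma_i=\emptyset$ if $\Delta_j\subsetneq\Delta_i$. Let $\Delta_i^+\subset J$ be a right prism of small height over $\Delta_i$, on the side exterior to $\mathcal N$.

By (T1), $S^3\setminus\inte M^+$ is a ball. So the boundary curves of $\Sigma_i$ bound disjoint properly embedded discs in it. Since $\Sigma_i$ is connected and planar, its union with these discs is a sphere $\hat\Sigma_i$, and $\hat\Sigma_i\cap M^+=\Sigma_i$. One of the two balls bounded by $\hat\Sigma_i$ contains $B_i$.

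The sphere $\partial\Delta_i^+$ is also obtained from $\Sigma_i$ by capping each boundary curve with a disc. So the identity of $\Sigma_i$ extends to a PL homeomorphism $\hat\Sigma_i\to\partial\Delta_i^+$, and by (T2) to the balls. We obtain an embedding of $B_i$ that fixes $\Sigma_i$ and sends $B_i\setminus\Sigma_i$ into $\inte\Delta_i^+$.

Carry this out starting with the outermost discs. The images already constructed are compact and miss the next disc $\Delta_j$. They therefore miss $\Delta_j^+$ if its height is small. Together with the identity on $M^0$, these maps form a PL embedding $\Pi\colon M^+\to\R^3$ with $\Pi(B_i)\subset J$.

{\sc Step 3}: conclusion. Choose $\ep'>0$ with $\ep'|\nabla\Pi|\le1$, and put $\Pi':=\Theta^J_{\ep'}\circ\Pi$. Then $|\nabla\Pi'|\le1$, and $\Pi'(M^+)\subset\mathcal O$ for large $k$.

If $v_k(x)\in B_i$, the image of the path from $x$ to $\cR$ meets $\Sigma_i$. So $\dist(v_k(x),\Sigma_i)\le\eta$. Also $\Delta_i^+$, being a connected subset of $J$, has diameter $o(1)$. Thus $\Pi'$ moves the points of $M_k$ by at most $\eta+o(1)$, and $\Psi_\ep:=\tilde\Psi_\ep\circ\Pi'$ is the required family.
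\end{proof}

\subsection{The upper bound}
The factor $\sigma^{3-p}$ in Lemma \ref{lem:graft} is large, because the bush is made of very little material. We remove it by a change of reference variables.

\begin{Lemma}[Opening a boundary point]\label{lem:open}
Let $x_0\in\partial\Omega$ and $0<\sigma<r\le r_0$. Write $\Omega(t):=\Omega\cap B(x_0,t)$. There is a bi-Lipschitz homeomorphism $\varphi$ of $\bO$, equal to the identity outside $B(x_0,r)$, such that for all $w\in W^{1,p}(\Omega;\R^3)$
$$\int_{\Omega(r)}|\nabla(w\circ\varphi)|^p\le C\int_{\Omega(r)\setminus\Omega(\sigma)}|\nabla w|^p+C\Big(\frac\sigma r\Big)^{p-3}\int_{\Omega(\sigma)}|\nabla w|^p.$$
\end{Lemma}

\begin{proof}
We may work in a half-ball centered at $0$. Let $\varphi^{-1}(x):=g(|x|)x/|x|$, where
$$g(t):=\frac r2\Big(1+(t/r)^{\frac{p-3}{p-1}}\Big)\quad\text{for }\sigma\le t\le r,$$
and $g$ is linear on $[0,\sigma]$. On $[\sigma,r]$ we have $g'\le g/t\le r/t$. So the change of variables produces a weight of at most $(g')^{1-p}(r/t)^2$, which is a constant depending only on $p$. On $[0,\sigma]$ the map $\varphi^{-1}$ is a dilation by a factor of at least $r/(2\sigma)$.
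\end{proof}

\begin{Proposition}[Upper bound]\label{prop:upper}
Let $v_k$ be thin with limit $v$, and let $V(\nabla v_k)\in L^1(\Omega)$ for each $k$. Let $B(z_i,\ell_i)$ be finitely many disjoint balls with $z_i\in v(\bO)$, and put $d_{ij}:=|z_i-z_j|-(\ell_i+\ell_j)/2$. Let $\mu_i\ge0$ with $\sum\mu_i=1$. Then, for $0<r\le r_0$ and $0<\beta\le1/20$,
\begin{align*}
\limsup_{\lambda\to\infty}m_\lambda\le{}&\liminf_{k\to\infty}\Big(\int_\Omega|\nabla v_k|^p+C\int_{\Omega\setminus\bO_r}|\nabla v_k|^p\Big)+C\beta^pr^{3-p}\sum_i\ell_i^p\\
&+\frac1{8\pi}\sum_{i\ne j}\frac{\mu_i\mu_j}{d_{ij}}+\frac C\beta\sum_i\frac{\mu_i^2}{\ell_i}.
\end{align*}
\end{Proposition}

\begin{proof}
{\sc Step 1}: construction. Fix $0<\eta<\min_i\ell_i/20$ and a large $k$. Take an $\eta$-thinning $\Psi_\ep$ of $v_k(\bO)$, with graph $G$. Choose $a_i\in\Psi_0(v_k(\bO))$ with $|a_i-z_i|\le2\eta$, and declare these points to be vertices. Attach a bush of size $\beta\ell_i$ at each $a_i$. Fix $\kappa\le\eta$ as in Section \ref{sec:bush}, with $D_{a_i}\subset B(a_i,\eta)$.

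Next fix $\ep$ so small that $f:=\Psi_\ep\circ v_k$ has the following properties: $|f-v_k|\le2\eta$, and $f(\bO)$ lies in $U$, meets each $\inte D_{a_i}$, and misses the set $\bar X$ of each bush. Replace $v_k$ by $v_k\circ\chi_t$, for a suitable small $t$, so that $f$ is regular a.e.\ on $\partial\Omega$. This preserves the properties just listed and changes the integrals in the statement arbitrarily little.

Lemma \ref{lem:graft} gives points $x_i\in\partial\Omega$ with $|v_k(x_i)-z_i|\le5\eta<\ell_i/4$. Let $r_i\le r$ be the largest radius such that $|v_k-v_k(x_i)|\le\ell_i/2$ on $\Omega_i:=\Omega\cap B(x_i,r_i)$. The sets $\Omega_i\subset\Omega\setminus\bO_r$ are disjoint, because their images are. Either $r_i=r$, or the oscillation of $v_k$ on $\Omega_i$ is at least $\ell_i/2$. By \eqref{morrey}, in both cases
\begin{equation}\label{radii}
\ell_i^pr_i^{3-p}\le\ell_i^pr^{3-p}+C\int_{\Omega_i}|\nabla v_k|^p.
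\end{equation}

Fix a small $\sigma<\min r_i/2$. Let $\Lambda_n$ be the embedding that acts as in Lemma \ref{lem:graft} in each of the disjoint cubes $D_{a_i}$. Let $\varphi$ act on each $\Omega_i$ as in Lemma \ref{lem:open}, with radii $2\sigma<r_i$. With $n=n(\lambda)$, define
$$y_\lambda:=\Phi_\lambda\circ\Lambda_n\circ f\circ\varphi\in\cA.$$

{\sc Step 2}: elastic energy. Each monomial of $V$ is submultiplicative under matrix products, and $\rho^{-n}\le C(\log\lambda)^7$. Let $p_0<p$ be the largest of $q/2$ and the numbers $a_j+b_j/2$ in \eqref{hp:exp}. Lemmas \ref{lem:stretch} and \ref{lem:graft}(ii) give
\begin{equation}\label{lower}
\int_\Omega V(\nabla y_\lambda)\le C_*\lambda^{p_0}(\log\lambda)^{C_*}\int_\Omega V(\nabla v_k)=o(\lambda^p).
\end{equation}
Put $w_n:=R\circ\Lambda_n\circ f$. By the same lemmas, $\|\nabla y_\lambda-\lambda\nabla(w_n\circ\varphi)\|_{L^p}\le C_*\lambda^{1/2}$.

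Since $R$ is constant on $D_{a_i}$, we have $w_n=R\circ f$ outside the preimages of the parallelepipeds $Y$. There, $|\nabla w_n|\le(1+5\eta)|\nabla v_k|$. Lemmas \ref{lem:graft}(iv) and \ref{lem:open} therefore yield
$$\int_\Omega|\nabla(w_n\circ\varphi)|^p\le(1+5\eta)^p\int_\Omega|\nabla v_k|^p+C\sum_i\Big(\int_{\Omega_i}|\nabla v_k|^p+\beta^p\ell_i^pr_i^{3-p}\Big).$$
By \eqref{hp:growth} and \eqref{lower}, $\limsup\lambda^{-p}\int_\Omega W(\nabla y_\lambda)$ is at most $1+\eta$ times the right-hand side. We estimate the last term by \eqref{radii}.

{\sc Step 3}: electrostatic energy. For large $\lambda$, Lemmas \ref{lem:bush}(ii) and \ref{lem:graft}(iii) give probability measures $\nu_\lambda^i$ on $\lambda^{-1}y_\lambda(\bO)\cap B(z_i,\ell_i/2)$ with $I(\nu^i_\lambda)\le C/(\beta\ell_i)$. Since $Q^2=\lambda^{p+1}$,
$$\frac{\lambda^{-p}Q^2}{2\Capa(y_\lambda(\bO))}\le I\Big(\sum_i\mu_i\nu_\lambda^i\Big)\le\frac1{8\pi}\sum_{i\ne j}\frac{\mu_i\mu_j}{d_{ij}}+\frac C\beta\sum_i\frac{\mu_i^2}{\ell_i}.$$
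Let $\lambda\to\infty$, then $k\to\infty$, and finally $\eta\to0$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

{\sc Step 1}: compactness and lower bound. Proposition \ref{prop:upper}, with $v_k(x)=x/k$ and a single ball, shows that $\bar m:=\limsup m_\lambda$ is finite. Let $y_k$ be as in the theorem, translated to have mean zero. By \eqref{hp:growth}, the quantities
$$\int_\Omega|\nabla u_k|^p,\qquad\lambda_k^{2q-p}\int_\Omega|\cof\nabla u_k|^q,\qquad\frac1{\Capa(u_k(\bO))}$$
are bounded, and each $V(\nabla u_k)$ is integrable. Pass to a subsequence such that $u_k\to u$ uniformly. Since $q>p/2>3/2$, Proposition \ref{prop:tree} applies. It gives assertion (i) and the upper bound on $\dim_\cH K$.

Along a further subsequence, the measures $|\nabla u_k|^p\d x$ converge weakly to a measure $\fe\ge|\nabla u|^p\d x$ on $\bO$. Likewise, the equilibrium measures of $u_k(\bO)$ converge to a probability measure $\mu'$ on $K$. By lower semicontinuity $\Capa(K)>0$, and
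\begin{equation}\label{liminf}
\fe(\bO)+I(\mu)\le\fe(\bO)+I(\mu')\le\liminf_km_{\lambda_k}\le\bar m.
\end{equation}

Let $\tilde\fe$ be $\fe$ plus Lebesgue measure on $\Omega$, and put $E(s):=\tilde\fe(\bO\setminus\bO_s)$. In what follows $s>0$ is small, and $C_*$ does not depend on $s$.

{\sc Step 2}: a variable length scale. For $x\in\partial\Omega$ and $z\in K$, define
$$o_s(x):=\big(C_0(3s)^{p-3}\,\tilde\fe(B(x,3s))\big)^{1/p},\qquad\ell_s(z):=\sup_{x\in\partial\Omega}\big(o_s(x)-\tfrac14|u(x)-z|\big).$$
The function $\ell_s$ is $\frac14$-Lipschitz and nondecreasing in $s$. Recall that $K=u(\partial\Omega)$. By \eqref{morrey}, and with $\vartheta:=4^{(p-3)/p}>1$, we have
\begin{equation}\label{scale}
\ell_s\ge cs,\qquad\ell_{4s}\ge\vartheta\ell_s,\qquad\dist(z,u(\bO_s))\le\ell_s(z)\quad\text{on }K.
\end{equation}

Choose a maximal family of disjoint balls $B(z_i,\ell_i)$ with $z_i\in u(\bO_s)$ and $\ell_i:=\ell_s(z_i)$. It is finite. Every $\hat z\in u(\bO_s)$ satisfies $|\hat z-z_i|<\ell_s(\hat z)+\ell_i$ for some $i$. By \eqref{scale} and the Lipschitz bound, $K$ has a Borel partition $(K_i)$ with
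\begin{equation}\label{cells}
|z-z_i|\le C\ell_i,\qquad c\ell_i\le\ell_s(z)\le C\ell_i\qquad\text{for }z\in K_i.
\end{equation}
We claim that
\begin{equation}\label{sum}
\sum_i\ell_i^p\le Cs^{p-3}E(4s).
\end{equation}
For each $i$, pick $x_i\in\partial\Omega$ with $o_s(x_i)-\frac14|u(x_i)-z_i|\ge\ell_i/2$. Assign $i$ to a point $\xi$ of a fixed maximal $s$-separated subset of $\partial\Omega$ such that $|x_i-\xi|\le s$. Put $\bar o_\xi^{\,p}:=C_0(3s)^{p-3}\tilde\fe(B(\xi,4s))$.

If $i$ is assigned to $\xi$, then $\ell_i\le2\bar o_\xi$ and $B(z_i,\ell_i)\subset B(u(\xi),7\bar o_\xi)$. Comparing volumes, the sum of $\ell_i^3$ over these $i$ is at most $C\bar o_\xi^{\,3}$. Since $p>3$, the sum of $\ell_i^p$ is at most $C\bar o_\xi^{\,p}$. Summing over $\xi$ proves \eqref{sum}.

{\sc Step 3}: the Coulomb energy at small scales. Write $d:=|z-z'|$ and $L_s:=\ell_s(z)+\ell_s(z')$, and set
$$D(s):=\frac1{8\pi}\iint\Big(\frac1d-\frac1{d+L_s}\Big)\d\mu\d\mu.$$
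By \eqref{scale},
$$D(4s)-D(s)\ge c\iint\frac{L_s}{(d+L_s)^2}\d\mu\d\mu.$$
Let $z\in K_i$ and $z'\in K_j$. If $i\ne j$, disjointness of the balls and \eqref{cells} give $d_{ij}\ge cL_s$ and $d+L_s\le d_{ij}+CL_s$. Hence
$$\frac1{d_{ij}}\le\frac1{d+L_s}+\frac{CL_s}{(d+L_s)^2}.$$
If $i=j$, then $1/\ell_i\le CL_s/(d+L_s)^2$. With $\mu_i:=\mu(K_i)$, we conclude that
\begin{equation}\label{coulomb}
\frac1{8\pi}\sum_{i\ne j}\frac{\mu_i\mu_j}{d_{ij}}+\frac C\beta\sum_i\frac{\mu_i^2}{\ell_i}\le I(\mu)-D(s)+\frac C\beta\big(D(4s)-D(s)\big).
\end{equation}

{\sc Step 4}: comparison. We discard the outer layer of width $s$ and replace it by bushes. Precisely, we apply Proposition \ref{prop:upper} with $r=s$ to the thin sequence $v_k=u_k\circ\chi_{t_k}$, $t_k\to s$, from Proposition \ref{prop:tree}(ii). Since $|\nabla\chi_{t_k}-{\rm Id}|\le C_*s$, we have
\begin{gather*}
\limsup_k\int_\Omega|\nabla v_k|^p\le(1+C_*s)\,\fe(\bO_s)\le\fe(\bO)-E(s)+C_*s,\\
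\limsup_k\int_{\Omega\setminus\bO_s}|\nabla v_k|^p\le2\big(E(4s)-E(s)\big).
\end{gather*}
By \eqref{sum}, we can fix $\beta=\beta(p)$ so that the term $C\beta^ps^{3-p}\sum\ell_i^p$ is at most $\frac12E(4s)$. Put $\mathcal E:=E+D$. Using \eqref{coulomb}, we arrive at
\begin{equation}\label{key}
\bar m\le\fe(\bO)+I(\mu)-\tfrac12\mathcal E(s)+C\big(\mathcal E(4s)-\mathcal E(s)\big)+C_*s.
\end{equation}

{\sc Step 5}: conclusion. The function $\mathcal E$ is nonnegative and nondecreasing, so $\mathcal E(4s)-\mathcal E(s)\to0$ as $s\to0$. Thus $\bar m\le\fe(\bO)+I(\mu)$, and equality holds throughout \eqref{liminf}. Applying this to a sequence that realizes $\liminf m_\lambda$ shows that $m$ exists and $m\ge I(\mu)>0$. The equalities also give $\mu'=\mu$ and the convergence of the capacities.

Now \eqref{key} becomes
$$\mathcal E(s)\le\theta\,\mathcal E(4s)+C_*s,\qquad\theta:=\frac{C}{C+1/2}<1.$$
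Choose $\delta_p\in(0,\frac12)$ with $4^{2\delta_p}\theta<1$. Iteration gives $\mathcal E(s)\le C_*s^{2\delta_p}$. Since $L_s\ge cs$,
$$\iint_{\{d\le cs\}}\frac{\d\mu\d\mu}{d}\le16\pi D(s)\le C_*s^{2\delta_p}.$$
Summing over dyadic $s$ yields $\iint d^{-1-\delta_p}\d\mu\d\mu<\infty$. So every set of positive $\mu$-measure has dimension at least $1+\delta_p$. Since $\gamma(T_{\rm cut})$ has $\sigma$-finite length, the remaining claims in (ii) and (iii) follow. \qed

\section{Coated conductors and further remarks}\label{sec:coated}

In \cite{DMS} the conductor occupies a nonempty open set $\omega\subset\Omega$, the rest of $\Omega$ is an elastic insulator, and the body is clamped on $\Gamma_0\subset\partial\Omega$. The energy is
$$\cF^\omega_Q(y):=\int_\Omega W(x,\nabla y)\d x+\frac{Q^2}{2\Capa(y(\bar\omega))},\qquad y\in\cA,\quad y={\rm id}\text{ on }\Gamma_0.$$
Infinite branching persists in this setting.

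\begin{Theorem}[Coated and clamped conductors]
Assume \eqref{hp:exp} and
$$c_W(|F|^p+|\cof F|^q)-1/c_W\le W(x,F)\le(|F|^p+V(F))/c_W.$$
Suppose that a supporting plane of $\bO$ touches it at a point outside $\bar\Gamma_0$. Then, for large $Q$, $\inf\cF_Q^\omega$ lies between two positive multiples of $Q^{2p/(p+1)}$. Rescaled almost minimizers converge, up to subsequences, to a map $u=\gamma\circ\pi$ as in Theorem \ref{thm:main}{\rm(i)}. The set $u(\bar\omega)$ has positive capacity, and its equilibrium measure is concentrated on $\gamma(T_{\rm end})$. In particular, $\gamma(T_{\rm end})$ does not have $\sigma$-finite length.
\end{Theorem}

\begin{proof}
We may assume that $0\in\partial\Omega\setminus\bar\Gamma_0$ and $\bO\subset\{z_3\le0\}$. Attach a bush of size $1$ to the graph with the single vertex $a=0$. Take $\kappa$ so small that $U_a$ misses $\Gamma_0$. The map $\Phi_\lambda$ is the identity on $U_a$, while $U\setminus U_a$ and its image lie in $\{z_3>0\}$. So $\Phi_\lambda$ extends injectively to $U\cup\bO$ by the identity.

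Apply Lemma \ref{lem:graft} with $f={\rm id}$. Since $Y^-$ is a compact subset of $\Omega$, there is a compactly supported diffeomorphism $\varphi$ of $\Omega$ with $\varphi(\omega)\supset Y^-$. Then $\Phi_\lambda\circ\Lambda_{n(\lambda)}\circ\varphi$ is admissible. Its energy is $O(\lambda^p)$, by Lemmas \ref{lem:stretch} and \ref{lem:bush} and the argument for \eqref{lower}.

The lower bound follows from $\Capa(y(\bar\omega))\le C\operatorname{diam}y(\bO)\le C_*\|\nabla y\|_{L^p}$. The other assertions follow as in Step 1 of Section \ref{sec:proof}, since a measure of finite Coulomb energy vanishes on rectifiable curves.
\end{proof}

The recent preprint \cite{OAI} states that, for $p>2$, every $W^{1,p}$ homeomorphism between bounded domains of $\R^3$ is a strong $W^{1,p}$ limit of diffeomorphisms. We have not used this result. Granting it, the maps $u_k$ in Step 4 of Section \ref{sec:proof} can be replaced by smooth ones, for which every $V$ is locally integrable. Then \eqref{key} applies to any other density with the same $p$, and so the constant $m$ depends only on $p$ and $\Omega$.

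Several questions are left open. We have not determined the exact dimension of the set of tips, and we have not shown that it exceeds one for coated conductors. We also do not know whether $\gamma$ is injective, that is, whether distinct branches can come into contact in the limit.

\end{document}
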